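\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Determining the oscillation parameters by solar neutrinos and JUNO
without a model of the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reactor experiments, now led by JUNO, confine the solar oscillation
parameters to two islands related by $\theta_{12}\to\pi/2-\theta_{12}$.
Global fits choose between them by propagating neutrinos through a
standard solar model. We remove this input. We prove that daytime data
exclude the second island for every monotonic density profile, adiabatic
or not, and we construct a non-monotonic profile for which they do not.
We then combine the JUNO parameters, the SNO daytime survival probability
and the Super-Kamiokande day-night amplitude in a way that does not
involve the solar interior. The second island is excluded at $4.7\sigma$
($3.9\sigma$ with adverse choices for our approximations) for any
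conversion mechanism in the Sun that leaves the $\nu_3$ fraction at its
standard value, 0.022. It remains excluded at $3\sigma$ for fractions up
to 0.37. The values $\sin^2\theta_{12}=0.3036\pm0.0064$ and
$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$~eV$^2$, octant included,
therefore need no solar model. The gain over the present global fits is
in the assumptions. The errors are those of JUNO, and we do not reduce
them.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The first KamLAND data~\cite{kamland}, combined with the solar neutrino
measurements, selected the large mixing angle (LMA)
Mikheyev-Smirnov-Wolfenstein solution~\cite{msw}. Nunokawa, Teves and
Zukanovich Funchal~\cite{ntz}, among others, found two allowed islands,
near $\Delta m^2_{21}=7.1\times10^{-5}$ and $1.5\times10^{-4}$~eV$^2$.
Later data removed the upper one. With 207.2 days of exposure,
JUNO~\cite{juno} has now obtained
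\begin{equation}
\sin^2\theta_{12}=0.3036\pm0.0064,\qquad
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~\text{eV}^2 .
\label{juno}
\end{equation}
Reactor data nevertheless still leave two islands, because the vacuum
survival probability is invariant under $\theta_{12}\to\pi/2-\theta_{12}$,
$\Delta m^2_{31}\to-\Delta m^2_{32}$. This operation also reverses the
mass ordering~\cite{lmad}, so a reactor determination of the ordering
relies on the choice of island.

Several global fits include the new data~\cite{nufit,fits}. NuFit~7.0, for
example, gives $\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055}$ and
$\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}$~eV$^2$. Like
Ref.~\cite{ntz}, these fits reject the ``dark side''
$\theta_{12}>\pi/4$~\cite{dark} by computing the flavor conversion in a
standard solar model. This presumes that the solar density is smooth over
a few hundred kilometers and that no other potential acts in the Sun.
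Departures from these assumptions have been studied one model at a
time~\cite{lmad,noise,dm}.

Here we first determine the parameters, octant included, leaving the
conversion in the Sun unspecified. Our main tool is the relation between
the day and night survival probabilities. It is well
known~\cite{daynight,dark}, as is the description of the $^8$B flux by its
mass eigenstate fractions~\cite{npz}. In the standard calculation,
however, the day-night effect has the same sign in both octants. We use
the fact that its sign becomes opposite once the daytime probability is
taken from experiment. We are not aware of an earlier determination of the
octant along these lines. Afterwards we discuss which future measurements
can strengthen the result. All our numbers follow from published results
and the formulas below. No binned data have been refitted.

\section{Determination of Oscillation Parameters}
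\label{sec:analysis}

We assume three neutrinos, CPT invariance, and standard interactions in
the Earth and in the detectors. We write $s_{ij}=\sin\theta_{ij}$,
$c_{ij}=\cos\theta_{ij}$, take $s_{13}^2=0.0224$~\cite{nufit}, and define
\begin{equation}
C=\cos2\theta_{12},\quad S=\sin2\theta_{12},\quad
\Delta=\frac{\Delta m^2_{21}}{2E}>0,\quad
V=\sqrt2\,G_FN_e\,c_{13}^2,\quad \epsilon=\frac{V}{\Delta}.
\end{equation}
We call region 1 the island of Eq.~(\ref{juno}), where
$C=0.393\pm0.013$, and region 2 its mirror image, where $C<0$. At
$E=10$~MeV one has $1/\Delta=53.4$~km and $\epsilon=0.0202\,N_e$, with the
electron density $N_e$ in mol/cm$^3$. We treat the solar data, then the
reactor data, and then their combination.

\subsection{Solar Neutrino Experiments}
\label{subsec:solar}

Whatever happens in the Sun, the phases accumulated on the way to the
Earth average out. The flux at each energy is then described by three
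fractions $f_i\ge0$ of mass eigenstates, with $f_1+f_2+f_3=1$. Setting
$\eta=f_2-f_1$, the daytime probability $P_D=\sum_if_i|U_{ei}|^2$ is
\begin{equation}
P_D=P_*-\tfrac12c_{13}^2\,C\,\eta,\qquad
P_*=\tfrac12c_{13}^2(1-f_3)+s_{13}^2f_3 .
\label{day}
\end{equation}
The state $\nu_3$ decouples when the potentials are small compared with
$|\Delta m^2_{31}|/2E$ and have no structure on the corresponding
oscillation length, about 10~km. In that case $f_3\simeq s_{13}^2$ and
$P_*=0.4784$. We use this value for now and release it in
Sec.~\ref{subsec:comb}.

SNO has measured $P_D$ using the known shape of the $^8$B spectrum and a
free total flux. With $P_D=c_0+c_1y+c_2y^2$ and $y=E/\text{MeV}-10$, the
result is~\cite{sno}
\begin{equation}
c_0=0.317\pm0.018,\quad c_1=0.004\pm0.008,\quad c_2=-0.0010\pm0.0033,
\label{sno}
\end{equation}
where we have added statistical and systematic errors in quadrature.

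Let us first see how far this measurement alone fixes the octant. The two
remaining states evolve with
$H=\Delta|\nu_2\rangle\langle\nu_2|+V(x)|e\rangle\langle e|$, where
$|e\rangle=c_{12}|\nu_1\rangle+s_{12}|\nu_2\rangle$. Let $p(x)$ be the
probability of $|e\rangle$. The polarization vector $\mathbf s$, with
$s_z=2p-1$, obeys
\begin{equation}
\frac{d\mathbf s}{dx}=\mathbf B\times\mathbf s,\qquad
\mathbf B=\Delta\,(S,0,\epsilon-C)\equiv
\omega\,(\sin2\theta_m,0,-\cos2\theta_m).
\label{bloch}
\end{equation}
The Schr\"odinger equation gives $d\langle H\rangle/dx=V'p$. At production
$\langle H\rangle=\Delta s_{12}^2+V(0)$. Outside the Sun
$\langle H\rangle=\Delta q$, where $q$ is the final $\nu_2$ probability.
Since $V(0)=-\int V'dx$, we obtain
\begin{equation}
\Delta\,(q-s_{12}^2)=-\int V'(1-p)\,dx\;\ge\;-V_\uparrow,\qquad
V_\uparrow\equiv\int\max(V',0)\,dx .
\end{equation}
Now $P_D=c_{13}^4(c_{12}^2-Cq)+s_{13}^4$ increases with $q$ when $C<0$,
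and $c_{12}^2-Cs_{12}^2=(1+C^2)/2$. In region 2, therefore,
\begin{equation}
P_D\ge c_{13}^4\left[\frac{1+C^2}{2}-|C|\,\frac{V_\uparrow}{\Delta}\right]
+s_{13}^4 .
\label{bound}
\end{equation}
No adiabatic approximation has been made. If the density never rises along
the path, $P_D\ge0.552$, with equality for a sudden drop at the production
point. This is $13\sigma$ above the SNO value. To reach $P_D=0.317$ at
10~MeV, the rises must add up to at least 31~mol/cm$^3$.

Without such a condition on $V$, daytime data cannot fix the octant. One
example follows from a known symmetry~\cite{lmad}. Reversing the signs of
both $C$ and $V$ reverses $B_z$, and $(-s_x,s_y,s_z)$ then solves
Eq.~(\ref{bloch}) with the same initial condition. Region 2, with an extra
potential $-2V$ confined to the Sun, thus gives the same $P_D$ as region 1
at all energies.

A second example needs only ordinary matter and uses parametric
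resonance~\cite{param}. Suppose the two matter eigenstates are
interchanged with probability $t(E)$ on the way out. With $\epsilon_0$ the
value of $\epsilon$ at production, the averaged two-state survival
probability is~\cite{parke}
\begin{equation}
\bar p=\tfrac12+\tfrac12(1-2t)\,|C|\,h(|C|\mp\epsilon_0),\qquad
h(u)=\frac{u}{\sqrt{u^2+S^2}},
\end{equation}
where the upper sign refers to region 1. Region 2 reproduces the standard
adiabatic curve of region 1 if
\begin{equation}
1-2t(E)=\frac{h(|C|-\epsilon_0)}{h(|C|+\epsilon_0)} .
\label{target}
\end{equation}
Since $h$ is odd and increasing, this defines $0<t<1$. The same holds if
numerator and denominator are each averaged over the production region.

To realize this $t(E)$, add a ripple $v(x)\cos\int^xk\,dx'$ to $V$ in a
shell outside the production region. Choose a monotonic function
$\Delta_r(x)$ and set $k(x)=\omega(\Delta_r(x),V(x))$. For $C<0$ we have
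$\partial\omega/\partial\Delta=(\Delta+|C|V)/\omega>0$, so each energy
meets the resonance $\omega=k$ only once, where $\Delta_r=\Delta$. The
resonant part of the ripple couples the eigenstates with strength
$g=\frac14v\sin2\theta_m$. The Landau-Zener formula~\cite{zener} gives
\begin{equation}
t=1-\exp\left[-\frac{2\pi g^2}
{(\partial\omega/\partial\Delta)\,|\Delta_r'|}\right],
\end{equation}
up to corrections of order $(v/\omega)^2$. This can be solved for $v(x)$
point by point.

For instance, let $\Delta_r$ sweep linearly over the range corresponding
to 3--15~MeV in a shell $10^5$~km thick. At 10~MeV, with $N_e=90$ at
production, Eq.~(\ref{target}) requires $t=0.955$. If the resonance is at
$N_e=30$, the ripple there has amplitude 7.4~mol/cm$^3$ and wavelength
250~km, and $(v/\omega)^2\simeq0.01$. We do not suggest that the Sun has
such a ripple. The example shows that the daytime $^8$B data exclude
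region 2 only when knowledge of the solar interior is added.

We now turn to the night. Let $F$ be the increase in $p$ for a $\nu_2$ that
has crossed the Earth. By unitarity the change for a $\nu_1$ is $-F$.
Earth effects involving $\nu_3$ are below $10^{-4}$ and can be dropped.
Using Eq.~(\ref{day}), the night probability $P_N$ satisfies
\begin{equation}
P_N-P_D=c_{13}^2\,\eta\,F=\frac{2(P_*-P_D)}{C}\,F .
\label{night}
\end{equation}
This is the relation of Refs.~\cite{daynight}, written for arbitrary
$f_3$. The solar profile does not appear in it.

A $\nu_2$ enters the Earth with $\mathbf s=(S,0,-C)$. For a uniform
density and a path of length $L$, rotating this vector about $\mathbf B$
gives
\begin{equation}
F=\frac{\epsilon S^2}{1-2C\epsilon+\epsilon^2}\,\sin^2\frac{\omega L}{2}.
\label{uniform}
\end{equation}
For a varying density and small $\epsilon$, each step $d\epsilon$ turns
$\mathbf B$ by the angle $S\,d\epsilon$. The resulting misalignment of
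$\mathbf s$ then precesses up to the detector. Adding the steps, the entry
point included, gives the standard leading-order result~\cite{earth}
\begin{equation}
F=\tfrac12S^2\int d\epsilon(x)\,[1-\cos\phi(x)],\qquad
\phi(x)=\int_x^L\omega\,dx' .
\label{layers}
\end{equation}
The phase average is $\bar F\simeq\epsilon_sS^2/2$, where $\epsilon_s$
refers to the rock around the detector. It is positive in both octants.
Since SNO finds $P_D<P_*$, Eq.~(\ref{night}) implies that \emph{the
$\nu_e$ flux increases at night in region 1 and decreases in region 2}.

Super-Kamiokande (SK) measures the asymmetry $A=2(D-N)/(D+N)$ of the day
and night elastic scattering rates. It does so by fitting a factor
$\alpha$ that multiplies a fixed zenith-angle template. The standard LMA
template with $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$ has $A=-1.72\%$,
and the fit gives $A=(-2.74\pm0.83\pm0.32)\%$~\cite{sk}. Hence
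\begin{equation}
\alpha_{\rm obs}=1.59\pm0.52 .
\label{obs}
\end{equation}
The template is computed with a solar model, but for us it only defines
the event weights and the unit of $\alpha$.

\subsection{Reactor Experiments}
\label{subsec:reactor}

The two islands are not exact mirror images, because reactor antineutrinos
also cross matter. Setting $\epsilon\to-\epsilon$ in Eq.~(\ref{bloch}), the
measured depth and frequency of the oscillation fix, to first order,
\begin{equation}
S^2(1-2C\epsilon)\qquad\text{and}\qquad\Delta m^2_{21}(1+C\epsilon).
\end{equation}
At JUNO the rock density is 2.55~g/cm$^3$~\cite{juno} and the relevant
energies are near 3.5~MeV, so $\epsilon\simeq0.009$. Keeping both
combinations fixed while reversing $C$ lowers $S^2$ by
$4|C|\epsilon=1.4\%$ and raises $\Delta m^2_{21}$ by $0.7\%$. The islands
are then centered at
\begin{equation}
\begin{array}{llll}
\text{region 1:}\ & C=+0.393,\ & S^2=0.846,\ &
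\Delta m^2_{21}=7.39\times10^{-5}~\text{eV}^2,\\
\text{region 2:}\ & C=-0.408,\ & S^2=0.834,\ &
\Delta m^2_{21}=7.44\times10^{-5}~\text{eV}^2 .
\end{array}
\label{islands}
\end{equation}
They are quasi-degenerate in the reactor fits~\cite{nufit}, and we assign
no reactor preference to either. We use the JUNO errors, which are much
smaller than those of KamLAND.

\subsection{Combined Results}
\label{subsec:comb}

The elastic scattering rate is proportional to $r+(1-r)P$, where
$r\simeq0.16$ is the ratio of the $\nu_{\mu,\tau}$ and $\nu_e$ cross
sections. Thus
\begin{equation}
A\simeq-\frac{(1-r)\,c_{13}^2\,\eta\,\bar F}{r+(1-r)P_D}.
\label{asym}
\end{equation}
The signal is weighted by the $^8$B spectrum, by the cross section above
threshold and by $\bar F\propto E$. This weight peaks near 10~MeV with a
width of about 2~MeV. We evaluate Eq.~(\ref{asym}) at 10~MeV and examine
this approximation below.

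For rock of density 2.7~g/cm$^3$, $\epsilon_s=0.027$. Equations
(\ref{uniform}) and (\ref{islands}) then give $\bar F=0.0118$ in region 1
and $0.0110$ in region 2. We denote by $R$ the ratio of $\bar F$ to its
value in region 1, so that $R=0.94$ in region 2.

The SK template corresponds to adiabatic conversion from $N_e\simeq90$, for
which $\eta=-c_{13}^2\cos2\theta_m=0.816$ and $P_D=0.322$. With these
values Eq.~(\ref{asym}) gives $A=-1.8\%$, about 5\% from the full SK
calculation. Dividing by the template, which cancels errors common to both
calculations, we obtain the prediction
\begin{equation}
\alpha=\frac{7.5}{7.388}\;R\;\frac{\eta}{0.816}\;
\frac{0.430}{0.16+0.84\,P_D},\qquad
\eta=\frac{2(P_*-P_D)}{c_{13}^2\,C}.
\label{alpha}
\end{equation}
At $P_D=0.317$ one has $d\ln|\alpha|/dP_D=-8.2$, so the SNO error
contributes 15\%. The JUNO errors contribute 4.5\%. The predictions are
\begin{equation}
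\alpha=+1.06\pm0.17\quad(\text{region 1}),\qquad
\alpha=-0.95\pm0.15\quad(\text{region 2}).
\end{equation}
The three experiments are independent, so we compare with
Eq.~(\ref{obs}) through
\begin{equation}
\chi^2=\frac{(\alpha_{\rm obs}-\alpha)^2}{0.52^2+\sigma_\alpha^2},
\label{chi}
\end{equation}
where $\sigma_\alpha$ is the error of the prediction. We find
$\chi^2=1.0$ in region 1 and $\chi^2=22$ in region 2. Region 2 is
excluded at $4.7\sigma$. This applies in particular to both examples of
Sec.~\ref{subsec:solar}, which the daytime $^8$B data cannot reject.

\begin{table}
\caption{Predicted day-night amplitude and its distance from
$\alpha_{\rm obs}=1.59\pm0.52$. The last row has the largest $f_3$ that
region 2 allows.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Case & $f_3$ & $\eta$ & $\alpha$ & $\sqrt{\chi^2}$\\ \hline
Region 1 & 0.022 & $+0.84$ & $+1.06\pm0.17$ & 1.0\\
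Region 2 & 0.022 & $-0.81$ & $-0.95\pm0.15$ & 4.7\\
Region 2, adverse choices & 0.022 & $-0.79$ & $-0.69\pm0.27$ & 3.9\\
Region 2 & 0.37 & $0.00$ & $0.00\pm0.11$ & 3.0\\
Region 2, $f_1=0$ & 0.56 & $+0.44$ & $+0.52\pm0.02$ & 2.1
\end{tabular}
\end{ruledtabular}
\end{table}

Two approximations enter this result, and we now estimate their largest
effect. The first is the use of a uniform Earth for $R$. In
Eq.~(\ref{layers}) the sign of $C$ affects only the phases. For mirror
parameters the frequencies in the two regions satisfy
$\omega_2^2-\omega_1^2=4|C|V\Delta$ and $\omega_1+\omega_2\ge2\Delta$, so
$\omega_2-\omega_1\le2|C|V$. We take $\epsilon\simeq0.035$ for the upper
mantle and add the 0.7\% shift in $\Delta m^2_{21}$. The phase from a step
at distance $\ell$ then differs between the regions by at most
$0.035\,\ell\Delta$.

A spread of at least 10\% in neutrino energy within each recoil bin damps
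this term~\cite{earth}. For a Gaussian spread the change in
$\langle\cos\phi\rangle$ is at most
\begin{equation}
0.035\,\ell\Delta\;e^{-(0.1\,\ell\Delta)^2/2}\lesssim0.21,
\end{equation}
and it is ten times smaller beyond 1500~km. The density discontinuities
within that distance add up to about $0.5\,\epsilon_s$~\cite{prem}, while
smooth gradients average out. The far side of the chord is within that
distance for about a tenth of the night, which brings the mean total to
less than $0.7\,\epsilon_s$. Even with no cancellation among zenith angles,
$R$ changes by less than about 15\%. Allowing a further 10\% for the rock
density and the template normalization, we take $R=0.7$ as an adverse
value.

The second approximation is the use of $P_D$ at 10~MeV in place of its
weighted average. For any weight with $|\langle y\rangle|\le1$ and
$\langle y^2\rangle\le6$, Eq.~(\ref{sno}) gives a central value of at most
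0.321. Its error is at most $0.018+0.008+6\times0.0033=0.046$, whatever the
correlations among the $c_i$. With $R=0.7$ and $P_D=0.321\pm0.046$
together, region 2 is still excluded at $3.9\sigma$ (Table~\ref{tab}).
Using only the sign of the prediction, $\alpha\le0$, gives $3.1\sigma$.

Finally we let $f_3$ vary. Equation~(\ref{day}) gives
$P_*=0.4888-0.4664f_3$, and in region 2 Eq.~(\ref{alpha}) becomes
\begin{equation}
\alpha=-1.01+2.75\,f_3 .
\end{equation}
The exclusion stays above $3\sigma$ up to $f_3=0.37$, sixteen times the
standard fraction. The largest possible value is reached at $f_1=0$, where
$f_3=(|U_{e2}|^2-P_D)/(|U_{e2}|^2-s_{13}^2)=0.56$. Hence
$\alpha\le0.52$ in region 2 for any composition of the flux, and this limit
is $2.1\sigma$ below the measurement.

\section{Future Perspectives}
\label{sec:fut}

We now ask which measurements would strengthen the result. We consider
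first the day-night amplitude and then the reactor statistics.

\subsection{Effect of reducing the day-night error}

Suppose the error in Eq.~(\ref{obs}) is halved. If the central value does
not change, Eq.~(\ref{chi}) excludes region 2 at $8.5\sigma$ for standard
$f_3$. If it moves to the region 1 prediction, the exclusion is
$6.7\sigma$.

A somewhat better measurement would remove the assumption on $f_3$ as
well. The region 1 prediction, $\alpha=1.06$, lies 0.54 above the largest
value possible in region 2. If this prediction is confirmed, a $3\sigma$
separation requires an error of 0.18 on $\alpha$, or about 0.3\% on $A$.
The present SK systematic error alone is of this size, so it would have to
decrease together with the statistical one.

\subsection{Effect of increasing JUNO statistics}

More reactor data will hardly affect our test. Even with
$\sigma_\alpha=0$, which would also require a perfect SNO measurement, the
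exclusion would only rise from $4.7\sigma$ to $4.9\sigma$.

They will, however, reduce the cost of giving up the solar model. At present
the error on $\sin^2\theta_{12}$ is 0.0064 in Eq.~(\ref{juno}) and about
0.0055 in the global fit. The difference corresponds to an independent
measurement with an error of about 0.010. When JUNO reaches 0.003, adding
such a measurement will reduce its error by only 4\%. The determination
given here will then be nearly as precise as a global fit.

\section{Discussions and Conclusion}
\label{sec:conclusions}

We have combined solar and reactor results without computing the flavor
conversion in the Sun. Daytime data exclude the mirror island for every
monotonic profile, by Eq.~(\ref{bound}), but not for every profile. The
Earth supplies the missing information. SNO and JUNO show that the $^8$B
flux is dominated by whichever of $\nu_1$ and $\nu_2$ contains less
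$\nu_e$, and the night excess at SK shows that the dominant state is the
heavier of the two. Together they give $\theta_{12}<\pi/4$ at $4.7\sigma$,
or $3.9\sigma$ with adverse choices. A single island remains, at
$\tan^2\theta_{12}=0.436\pm0.013$ and
$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$~eV$^2$.

The result does not improve on the precision of
Refs.~\cite{nufit,fits}. It reaches their conclusion, a unique LMA island,
under much weaker assumptions about the Sun. The significances are
Gaussian combinations of published measurements, and the allowance for the
structure of the Earth is an analytic estimate. A fit to the SK and SNO
spectra with free $f_i(E)$ would refine both. If the Sun is allowed to
convert more than half of the flux into $\nu_3$, the mirror island is
disfavored by only about $2\sigma$. Lastly, the test measures the sign of
$V\cos2\theta_{12}$ in the Earth. It cannot exclude non-standard
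interactions that reverse the potential in the Earth as well as in the
Sun~\cite{lmad}, which must be tested by scattering experiments.

\end{document}
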